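\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tm}{T_{\rm mix}}
\newcommand{\Tc}{T_{\rm ctrl}}
\newcommand{\Ta}{T_{\rm acc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}

\title{On mixing times and control times\\ without hypoellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two times are attached to a degenerate diffusion on a closed manifold of dimension $n$: the time after which its transition probabilities are uniformly bounded below, and the time needed to steer the associated control system between any two points. Dou, Salort and Smets conjectured that they coincide, and left open how much regularity this takes. Without any bracket condition, we prove that they agree up to a factor equal to $1$ for analytic vector fields, of order $\log n$ for smooth ones, and of order $n$ for a Lipschitz drift. The last two orders are attained, so the conjecture fails for smooth fields. We also characterize convergence in total variation by a controllability property.
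\end{abstract}

\section{Introduction}

The object of this paper is the linear equation
\begin{equation}\label{eq:u}
\partial_t u + \dv(uX_0) + \sum_{i=1}^r X_i^*X_i\,u = 0
\end{equation}
on a closed connected Riemannian manifold $M$ of dimension $n$, whose volume measure $m$ is normalized to have mass one. Throughout, the diffusion fields $X_1,\dots,X_r$ are smooth, the drift $X_0$ is Lipschitz, and adjoints are taken in $L^2(m)$. We want to know whether, and after how long, diffusion and transport together spread a point mass over the whole of $M$.

When H\"ormander's bracket condition \cite{Hor67} holds everywhere, the fundamental solution is smooth, and a control problem describes the set where it is positive \cite{BL91}. Without that condition, the fundamental solution may keep a singular part forever. Dou, Salort and Smets \cite{DSS25} showed, for the model
\begin{equation}\label{eq:shear}
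\partial_t u - \partial_{xx}u + V(x)\partial_y u = 0 \qquad\text{on } \T^2 = (\R/\Z)^2,
\end{equation}
that a uniform lower bound can hold nevertheless, for instance when $V$ takes two different constant values on two intervals. The waiting time in their bound is essentially the time that two particles travelling at these speeds need to separate by a full turn. They then made a general conjecture, which we now describe.

\medskip

Equation~\eqref{eq:u} is the forward equation of the Markov process
\begin{equation}\label{eq:sde}
dq_t = Y_0(q_t)\,dt + \sqrt2\sum_{i=1}^r X_i(q_t)\circ dW^i_t,
\qquad Y_0 := X_0 + \sum_{i=1}^r (\dv X_i)X_i,
\end{equation}
and its fundamental solutions are the transition probabilities $P_t(x,\cdot)$. The \emph{mixing time} $\Tm$ is the infimum of the times $T$ for which there is $\alpha>0$ such that\footnote{In \cite{DSS25} the transport term is written $X_0u$. This multiplies the fundamental solution by a factor between $\exp(\pm t\|\dv X_0\|_\infty)$, and does not affect $\Tm$.}
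\begin{equation}\label{eq:doeblin}
P_T(x,\cdot) \geq \alpha\, m \qquad \forall\, x\in M.
\end{equation}
By Doeblin's theorem \cite{Doe40}, this bound implies exponential relaxation in total variation for all measure data. On the deterministic side, consider the system
\begin{equation}\label{eq:control}
\dot q = X_0(q) + \sum_{i=1}^r \xi_i(t)X_i(q), \qquad \xi\in L^1(0,T;\R^r),
\end{equation}
and let $\A_T(x)$ be the set of points to which it can steer $x$ in time $T$. The \emph{control time} and the \emph{accessibility time} are
\begin{align*}
\Tc &:= \inf\{T>0 \ :\ \A_T(x) = M \text{ for all } x\},\\
\Ta &:= \inf\{T>0 \ :\ m(\A_T(x))>0 \text{ for all } x\} \ \leq\ \Tc,
\end{align*}
with $\inf\emptyset = +\infty$. Each of the three defining properties, once true, remains true at later times.

The conjecture of \cite{DSS25} is that $\Tm = \Tc$, the regularity required of the vector fields being left open. The answer turns out to be different in three regularity classes.

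\begin{thm}\label{thm:main}
The times $\Tm$ and $\Tc$ are both finite or both infinite, and
\begin{equation}\label{eq:main}
C^{-1}\,\Tc \leq \Tm \leq C\,\Tc,
\end{equation}
where one may take
\begin{itemize}
\item[(i)] $C = n+1$ in general;
\item[(ii)] $C = 3+\log_2 n$ if $X_0$ is smooth;
\item[(iii)] $C=1$ if $M$ and $X_0,\dots,X_r$ are real analytic, or if $\Ta=0$.
\end{itemize}
\end{thm}

Thus the Doeblin bound \eqref{eq:doeblin} holds at some time if and only if the system is controllable in a fixed time. The condition $\Ta=0$ is implied by the parabolic H\"ormander condition, but it is much weaker. For example, \eqref{eq:shear} satisfies it for every non constant Lipschitz $V$, however flat.

The dependence on $n$ in (i) and (ii) cannot be improved, even with a single diffusive variable.

\begin{thm}\label{thm:ex}
Each of the following situations occurs on a closed flat manifold, with $r=1$, $X_1=\partial_x$ and $\dv X_0=0$.
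\begin{itemize}
\item[(i)] For any $L\geq 8$: the dimension is $n=2^L+4$, the drift is smooth, $\Tc\leq3$, and for some point $q$ the measure $P_t(q,\cdot)$ is singular with respect to $m$ for all $t\leq L-\lceil\log_2L\rceil-1$.
\item[(ii)] For any $k\geq1$ and $d\geq3$: $M=\T^n$ with $n=(2k+1)d+2$, the drift is of class $\mathcal C^k$, $\Tc\leq3$, and for some point $q$ the measure $P_t(q,\cdot)$ is singular with respect to $m$ for all $t\leq d-2$.
\item[(iii)] $M=\T^3$, the drift is smooth, $\Tc\leq 9/4$ and $\Tm\geq 11/4$.
\end{itemize}
In all cases the bound on $\Tc$ is achieved with smooth controls.
\end{thm}

The other dimensions are reached by taking a product with a torus on which the full Laplacian acts. The best constant in \eqref{eq:main} is therefore
$$
1 \ \text{ for analytic fields},\qquad \asymp\log n \ \text{ for } X_0\in\mathcal C^\infty,\qquad \asymp n \ \text{ for } X_0\in\mathcal C^k,
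$$
for each fixed $k$, and it is also of order $n$ for Lipschitz drifts. In (i) and (ii) of Theorem~\ref{thm:ex} the failure of the conjecture is complete: long after every point has become reachable, the fundamental solution still has no absolutely continuous part.

The same tools decide exactly when \eqref{eq:u} relaxes in total variation, whatever the support of the equilibrium.

\begin{thm}\label{thm:tv}
The following are equivalent.
\begin{itemize}
\item[(a)] There is a probability measure $\pi$ such that $\|P_t(x,\cdot)-\pi\|_{\rm TV}\to0$ as $t\to\infty$, for every $x\in M$.
\item[(b)] There are a probability measure $\pi$ and constants $C,\rho>0$ such that $\|P_t(x,\cdot)-\pi\|_{\rm TV}\leq Ce^{-\rho t}$ for all $t\geq0$ and $x\in M$.
\item[(c)] For some $T>0$, the set $\bigcap_{x\in M}\A_T(x)$ has non empty interior.
\end{itemize}
\end{thm}

\medskip

Let us outline the proofs. A lower bound on $P_t$ follows as soon as an $n$-parameter family of controls covers the target with non zero degree. The difficulty is to produce such a family, and quickly, knowing only that reachable sets are large. For a Lipschitz drift we show that each period of length $\Ta$ adds one independent direction. Since no orbit theorem is used, this is done with integral currents.

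For a smooth drift we do better through a theorem of Sard type (Proposition~\ref{prop:sard}). To each point $p$ we attach two tangent subspaces $W^+(p)$ and $W^-(p)$, generated by arbitrarily short trajectories that start at $p$ and that end at $p$ respectively. Along any trajectory leading to a typical target, these subspaces together span everything. All the $W^+$ can be activated on a single trajectory, and so can all the $W^-$, but in general not both families at once. Each period therefore halves the number of missing directions. The example in Theorem~\ref{thm:ex}~(i) forces this choice between two halves at every period.

\medskip

Several ingredients have a long history. The passage from a non degenerate control to a lower bound is found in Ben Arous and L\'eandre \cite{BL91}, Herzog and Mattingly \cite{HM15} and, through the support theorem for flows, in Cheng \cite{Che26}. Shirikyan \cite{Shi17} derived mixing in total variation for smooth random systems from the solid controllability of Agrachev and Sarychev \cite{AS05}, and verified that property by a degree argument under a bracket condition at one point; see also Arnold and Kliemann \cite{AK87}. Lemma~\ref{lem:minor} is a version of this principle for Lipschitz drifts.

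Raising the rank of a family of controls one step at a time is Krener's method \cite{Kre74}. For differentiable fields it shows that globally controllable systems have non degenerate controls, see Sussmann \cite{Sus76}, Grasse and Sussmann \cite{GS90} and Jouan \cite{Jou10}. For smooth fields, the implication $\Tc<\infty\Rightarrow\Tm<\infty$ could thus be assembled from known arguments. To our knowledge the Lipschitz case, the logarithmic bound and the optimality of both are new. Orbits of Lipschitz fields were studied under an involutivity condition by Montanari and Morbidelli \cite{MM13}. In a different direction, Loher, Mooney and Mouhot \cite{LMM26} obtained Doeblin type estimates with rough diffusion coefficients and a non degenerate transport.

Our examples exploit the failure of Sard's theorem. The one in Theorem~\ref{thm:ex}~(ii) uses a rank one surjection of the kind built by Kaufman \cite{Kau79} and Bates \cite{Bat92}. The one in (i) is closer in spirit to Kupka's infinite dimensional example \cite{Kup65}. Lerario, Rizzi and Tiberio \cite{LRT26} recently disproved the sub-Riemannian Sard conjecture by constructing an endpoint map with no regular value; see also \cite{WZ26}. Their systems are bracket generating, so non degenerate controls still exist in arbitrarily short time. Here these have to be absent altogether for a long time.

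\medskip

Section~\ref{sect:minor} contains the probabilistic part of the argument. Section~\ref{sect:lip} deals with Lipschitz drifts and proves Theorem~\ref{thm:main}~(i), (iii) and Theorem~\ref{thm:tv}. The logarithmic bound is proved in Section~\ref{sect:smooth}, and the examples are built in Section~\ref{sect:ex}. Section~\ref{sect:rem} comments on the class of controls and on the limits of our results.

\numberwithin{equation}{section}

\section{Stable controls and lower bounds}\label{sect:minor}

In this section we introduce the flows used later, and show that a topologically stable control forces a local lower bound on $P_t$.

Replacing $X_0$ by $Y_0$ in \eqref{eq:control} changes the controls by a feedback term and leaves the trajectories unchanged. We make this replacement from now on. We write $\xi\cdot X=\sum_i\xi_iX_i$, and denote by $(\Phi^\xi_t)$ the flow of $Y_0+\xi(t)\cdot X$. These maps are bi-Lipschitz, and by Gronwall's lemma $\Phi_t^\xi(x)$ is a locally Lipschitz function of $(x,\xi)\in M\times L^1$. The notation $\xi*\eta$ means $\xi$ followed by $\eta$, and likewise for flows. We regard $M$ as a submanifold of a Euclidean space.

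Equip the continuous paths $(\Phi_t)_{0\leq t\leq T}$ of homeomorphisms of $M$ with the distance
\begin{equation}\label{eq:dist}
\sup_{t,x}\, d\big(\Phi_t(x),\Phi_t'(x)\big)+\sup_{t,x}\, d\big(\Phi_t^{-1}(x),(\Phi'_t)^{-1}(x)\big).
\end{equation}
Let $\G_T$ be the closure of the set of flows of step controls. It is separable and contains the flows of all $L^1$ controls. We set
$$
\A_T^*(x):=\{\Phi_T(x)\ :\ \Phi\in\G_T\},\qquad\text{so that}\qquad \A_T(x)\subset\A_T^*(x)\subset\overline{\A_T(x)}.
$$

We use two classical facts about the stochastic flow of diffeomorphisms generated by a Stratonovich equation with smooth coefficients on $M$; see \cite[Section 5.7]{Kun90}, or \cite{FV10}.
\begin{itemize}
\item[(F1)] Along a suitable sequence of piecewise linear approximations of $W$, the corresponding flows converge almost surely to the stochastic flow in $\mathcal C^2(M)$, uniformly on $[0,T]$.
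\item[(F2)] If the equation has no drift, then for each $\eps>0$ there is a positive probability that the flow stays $\eps$-close to the identity in $\mathcal C^2(M)$ during $[0,T]$.
\end{itemize}
Let $\psi_t$ be the flow of $\sqrt2\sum_iX_i\circ dW^i$. For a bounded control $\xi$, the It\^o--Wentzell formula shows that the solution of \eqref{eq:sde} with the additional drift $\xi(t)\cdot X$ is
\begin{equation}\label{eq:decomp}
q_t=\psi_t(\tilde q_t),\qquad \frac{d\tilde q_t}{dt}=\psi_t^*\big(Y_0+\xi(t)\cdot X\big)(\tilde q_t),
\end{equation}
where $\psi^*Z=(D\psi)^{-1}Z\circ\psi$. The second equation is an ordinary differential equation with a random Lipschitz right-hand side.

\begin{lem}\label{lem:support}
Let $T>0$.
\begin{itemize}
\item[(a)] The measure $P_T(x,\cdot)$ is concentrated on $\A_T^*(x)$. In particular, every open set that it charges meets $\A_T(x)$.
\item[(b)] The measure $\int P_T(x,\cdot)\,m(dx)$ is absolutely continuous.
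\item[(c)] If \eqref{eq:doeblin} holds, then for every $y\in M$ and every non empty open set $O$, some point of $O$ can be steered to $y$ in time $T$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\xi=0$ in \eqref{eq:decomp}. The same decomposition holds when $W$ is replaced by a piecewise linear path, and it then gives the flow of a step control. By (F1), the pulled back fields converge uniformly, with bounded Lipschitz constants. So the flow of \eqref{eq:sde} belongs almost surely to $\G_T$, which gives (a). This flow is bi-Lipschitz, which gives (b).

For (c), let $\check P_t$ be the transition probabilities obtained when $X_0$ is replaced by $-X_0$. The adjoint of the generator of $P_t$ is the generator of $\check P_t$ minus $\dv X_0$. Hence, for continuous $f,g\geq0$,
$$
\int f\,P_Tg\,dm\leq e^{T\|\dv X_0\|_\infty}\int g\,\check P_Tf\,dm
$$
when $X_0$ is smooth. Approximating $X_0$ by smooth fields with bounded Lipschitz constants, we obtain the same inequality in general, with some constant in front. By \eqref{eq:doeblin}, the left-hand side is at least $\alpha\int f\int g$. Since $\check P_Tf$ is continuous, we get $\check P_Tf\geq c\int f$ everywhere, for some $c>0$. Therefore $\check P_T(y,O)>0$. By (a), the system with drift $-X_0$ steers $y$ into $O$ in time $T$, and it remains to reverse time.
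\end{proof}

We say that $x$ is \emph{stably steered} to $y$ in time $T$ if there is a continuous map $s\mapsto\xi^s$, from a closed ball $B\subset\R^n$ centered at $0$ into $L^1(0,T;\R^r)$, such that
$$
F(s):=\Phi_T^{\xi^s}(x)
$$
equals $y$ only at $s=0$ and has non zero local degree there. Since flows are homeomorphisms, stability survives when a fixed control is put before or after the family. Shrinking $B$, we may assume that $F(B)$ lies in a chart. By the homotopy invariance of the degree, there are then $\delta>0$ and an open neighborhood $V$ of $y$ such that
\begin{equation}\label{eq:cover}
\text{every continuous map $B\to M$ within distance $\delta$ of $F$ covers $V$.}
\end{equation}
In particular, every point near $x$ can be steered to every point of $V$ in time $T$.

\begin{lem}\label{lem:minor}
If $x$ is stably steered to $y$ in time $T$, there are neighborhoods $U$ of $x$ and $V$ of $y$, and $c>0$, such that
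$$
P_T(x',A)\geq c\,m(A)\qquad\text{for all $x'\in U$ and all Borel sets $A\subset V$.}
$$
Consequently, if every point is stably steered to every point in time $T$, then \eqref{eq:doeblin} holds.
\end{lem}

\begin{proof}
Take $\delta$ and $V$ as in \eqref{eq:cover}. After mollification we may assume that $\xi^s(t)$ is smooth in $(s,t)$, at the price of moving the endpoint map by less than $\delta/2$. Let $q^s_T$ be the solution \eqref{eq:decomp} with control $\xi^s$ and starting point $x'$. Consider the event
$$
G:=\Big\{\sup_{t\leq T}\|\psi_t-{\rm id}\|_{\mathcal C^2}<\eps,\ \ \sup_{t\leq T}|W_t|\leq R\Big\}.
$$
Choose $\eps$ and $U$ small. Then, on $G$ and for $x'\in U$, Gronwall's lemma shows that the map $s\mapsto q_T^s$ is within distance $\delta$ of $F$ and has a deterministic Lipschitz constant. By \eqref{eq:cover} its image contains $V$, so that
\begin{equation}\label{eq:preimage}
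\big|\{s\in B\ :\ q_T^s\in A\}\big|\geq c_1\,m(A)\qquad\text{on } G,\quad\forall\,A\subset V.
\end{equation}
By (F2) we may choose $R$ such that $\mathbb P(G)>0$. The Cameron--Martin formula gives, for each $s$,
$$
P_T(x',A)=\mathbb E\Big[\mathbf 1_A(q_T^s)\exp\Big(-\frac1{\sqrt2}\int_0^T\xi^s\cdot dW-\frac14\int_0^T|\xi^s|^2\,dt\Big)\Big].
$$
An integration by parts shows that the exponential is at least some $c_2>0$ on $G$. Integrating over $s\in B$ and using \eqref{eq:preimage}, we obtain $|B|\,P_T(x',A)\geq c_1c_2\,\mathbb P(G)\,m(A)$.

The last assertion follows by covering $M\times M$ with finitely many products $U\times V$.
\end{proof}

\section{Lipschitz drifts}\label{sect:lip}

We now show that large reachable sets produce stable controls, one dimension at a time.

For $0\leq k\leq n$, a \emph{$k$-disc at $x$ of duration $t$} is a Lipschitz map $s\mapsto\xi^s$, from a neighborhood of $0$ in $\R^k$ into $L^1(0,t;\R^r)$, such that the Lipschitz map $F(s)=\Phi_t^{\xi^s}(x)$ is differentiable at $0$ with injective differential. Its \emph{center} is $F(0)$. Every point has a $0$-disc of duration zero, and an $n$-disc steers $x$ stably to its center.

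\begin{lem}\label{lem:rank}
Let $k<n$, and suppose that $x$ has a $k$-disc of duration $t$ with center $p$. If $\A_T^*(p)$ is not $m$-negligible, then $x$ has a $(k+1)$-disc of duration $t+T$.
\end{lem}

\begin{proof}
Assume that there is no such disc. We shall cover $\A_T^*(p)$ by countably many Lipschitz images of a $k$-dimensional ball. We use the push-forward of integral currents by Lipschitz maps, which commutes with the boundary and with composition \cite[4.1.14]{Fed69}.

Choose a smooth map $\Pi:M\to\R^k$ with $\Pi(p)=0$ and $D(\Pi\circ F)(0)={\rm Id}$. Choose next a closed ball $B$ centered at $0$ on which $|\Pi(F(s))-s|\leq|s|/2$. Set
$$
\sigma:=F_\#[B],\qquad\delta:=d\big(p,F(\partial B)\big)>0.
$$
If $k=0$, then $\sigma$ is the Dirac mass at $p$ and we take $\delta=1$.

We first check that $p\in\spt\sigma$. Let $\chi$ be a cut-off function equal to one near $p$, with arbitrarily small support. Let $\omega$ be a $k$-form on $\R^k$ with integral one, supported near $0$. If the support of $\omega$ is small enough, then $\chi\circ F=1$ on the support of $(\Pi\circ F)^*\omega$. Since $\Pi\circ F$ has degree one, we find $\sigma(\chi\,\Pi^*\omega)=1$.

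Now let $\xi,\xi'$ be step controls on $[0,T]$ whose flows are at distance less than $\delta/2$ for \eqref{eq:dist}. We claim that
\begin{equation}\label{eq:sheet}
\Phi_T^{\xi'}(p)\in\Phi_T^\xi\big(F(B)\big).
\end{equation}
For $\lambda\in[0,T]$, put $\Theta_\lambda:=(\Phi^\xi_\lambda)^{-1}\circ\Phi_\lambda^{\xi'}$. This map moves points by less than $\delta/2$. Define $K(s,\lambda):=\Theta_\lambda(F(s))$. Then $\Phi_T^\xi(K(s,\lambda))$ is the point reached from $x$ by applying $\xi^s$, and then the control equal to $\xi'$ on $[0,\lambda]$ and to $\xi$ on $(\lambda,T]$. This family of controls is Lipschitz in $(s,\lambda)$ with values in $L^1$. As there is no $(k+1)$-disc, the differential of $\Phi_T^\xi\circ K$ has rank at most $k$ almost everywhere. By the area formula, its image has zero $(k+1)$-dimensional Hausdorff measure, and so does the image of $K$.

Hence the integral current $K_\#[B\times[0,T]]$ vanishes. Taking its boundary, we see that $(\Theta_T)_\#\sigma-\sigma$ is supported in $K(\partial B\times[0,T])$. This compact set does not contain $\Theta_T(p)$, by the choice of $\delta$. On the other hand $\Theta_T$ is bi-Lipschitz, so $\Theta_T(p)$ belongs to the support of $(\Theta_T)_\#\sigma$. Therefore $\Theta_T(p)\in\spt\sigma\subset F(B)$, which is \eqref{eq:sheet}.

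Finally, choose step controls $\xi_j$ whose flows form a dense sequence in $\G_T$. Any $\Phi\in\G_T$ is at distance less than $\delta/2$ from some $\Phi^{\xi_j}$, and is a limit of flows of step controls. Passing to the limit in \eqref{eq:sheet} gives
$$
\A_T^*(p)\subset\bigcup_j\Phi_T^{\xi_j}\big(F(B)\big).
$$
The right-hand side is negligible because $k<n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i) and (iii)]
Set
\begin{equation}\label{eq:tau}
\tau:=\min(\Ta,\Tm)\leq\min(\Tc,\Tm).
\end{equation}
We may assume that $\tau$ is finite. Let $T>\tau$. By Lemma~\ref{lem:support}~(a), none of the sets $\A_T^*(p)$ is negligible. Applying Lemma~\ref{lem:rank} $n$ times, we find at every $x$ an $n$-disc of duration $nT$.

If $T'>\Tc$, the center of this disc can be steered to any $y$ in time $T'$. So every point is stably steered to every point in time $nT+T'$, and Lemma~\ref{lem:minor} gives \eqref{eq:doeblin} at that time.

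If $T'>\Tm$, note that $\A_{nT}(x)$ contains a non empty open set. By Lemma~\ref{lem:support}~(c), some point of this set can be steered to any given $y$ in time $T'$. We have proved
\begin{equation}\label{eq:additive}
\Tm\leq\Tc+n\tau,\qquad\Tc\leq\Tm+n\tau.
\end{equation}
This gives (i), and also (iii) when $\Ta=0$.

For an analytic system there is a dichotomy at each point $x$ \cite{SJ72}, \cite[Chapter 3]{Jur97}: either $\A_t(x)$ has non empty interior for every $t>0$, or it lies in an immersed submanifold of positive codimension for every $t>0$. If $\Tc$ is finite, the second case is excluded and $\Ta=0$. If $\Tc$ is infinite, so is $\Tm$ by (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Assume (c), and let $y$ belong to all the sets $\A_T(x)$. None of these is negligible, so Lemma~\ref{lem:rank} shows that every $x$ is stably steered to $y$ in time $(n+1)T$. By Lemma~\ref{lem:minor} and compactness, there are a neighborhood $V$ of $y$ and $c>0$ such that $P_{(n+1)T}(x,\cdot)\geq c\,m|_V$ for all $x$. Doeblin's theorem gives (b), which implies (a).

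Assume (a). By dominated convergence and Lemma~\ref{lem:support}~(b), the measure $\pi$ is absolutely continuous. Hence for each $p$ the set $\A_t^*(p)$ is not negligible when $t$ is large. By Lemma~\ref{lem:rank}, every $x$ has an $n$-disc of some duration $t_x$. So there are non empty open sets $U_x\ni x$ and $V_x$ such that each point of $U_x$ can be steered to each point of $V_x$ in time $t_x$.

Fix $x_0\in\spt\pi$, cover $M$ by $U_{x_1},\dots,U_{x_N}$, and pick $y_j\in V_{x_j}$. There is $t'$ such that $P_t(y_j,U_{x_0})>0$ for all $j$ and all $t\geq t'$. By Lemma~\ref{lem:support}~(a), each $y_j$ can then be steered into $U_{x_0}$ in any time $t\geq t'$. Thus $V_{x_0}\subset\A_T(x)$ for all $x$, with $T=\max_jt_{x_j}+t'+t_{x_0}$.
\end{proof}

\section{Smooth drifts}\label{sect:smooth}

Here $X_0$ is smooth, and we prove Theorem~\ref{thm:main}~(ii).

An \emph{admissible flow} of duration $t\geq0$ is a path $(\Phi_s)_{0\leq s\leq t}$ of diffeomorphisms which is a limit of flows of step controls in $\mathcal C^2(M)$, uniformly in $s$. Flows of $L^1$ controls are admissible, and by (F1) so is almost surely the flow of \eqref{eq:sde}. Concatenations and pieces $s\mapsto\Phi_{a+s}\circ\Phi_a^{-1}$ of admissible flows are admissible. The reversed path $s\mapsto\Phi_{t-s}\circ\Phi_t^{-1}$ is admissible for the \emph{reversed system}, whose drift is $-Y_0$. The \emph{size} of $\Phi$ is
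$$
|\Phi|:=t+\sup_{s\leq t}\|\Phi_s-{\rm id}\|_{\mathcal C^2}.
$$

For $p\in M$ we define
$$
S(p,\Phi):={\rm span}\big\{(\Phi_s^*X_i)(p)\ :\ 0\leq s\leq t,\ 1\leq i\leq r\big\}\subset T_pM,
$$
and call its dimension the \emph{rank} of $\Phi$ at $p$. The spanning vectors depend continuously on $p$ and on the flow, so the rank is lower semicontinuous. Moreover,
\begin{equation}\label{eq:concat}
S(p,\Phi*\Theta)=S(p,\Phi)+D\Phi_t(p)^{-1}S\big(\Phi_t(p),\Theta\big).
\end{equation}
If $\Phi=\Phi^\xi$ and $t>0$, the variation of constants formula shows that $D\Phi_t(p)S(p,\Phi)$ is the range of the differential of the endpoint map $\xi\mapsto\Phi_t^\xi(p)$. A control of rank $n$ is thus part of an $n$-disc.

\medskip

We begin with very short trajectories.

\begin{lem}\label{lem:germ}
For each $p\in M$ there is a subspace $W^+(p)\subset T_pM$ such that $S(p,\Phi)\subset W^+(p)$ for all admissible flows of sufficiently small size, with equality for some flows of arbitrarily small size.
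\end{lem}

\begin{proof}
The maximal rank at $p$ of the flows of size less than $\eps$ has a constant value $l$ for $\eps\leq\eps_1$, say. Let $\Theta$ have rank $l$ and size less than $\eps_1$. If $|\Phi|$ is small enough, then $|\Phi*\Theta|<\eps_1$, so the left-hand side of \eqref{eq:concat} has dimension at most $l$. The last term in \eqref{eq:concat} contains $l$ vectors which tend to a basis of $S(p,\Theta)$ as $|\Phi|\to0$. Therefore $\Phi*\Theta$ has rank $l$, and
\begin{equation}\label{eq:germ}
S(p,\Phi)\subset S(p,\Phi*\Theta)\longrightarrow S(p,\Theta)\qquad\text{as }|\Phi|\to0.
\end{equation}
Apply this to a fixed sequence $\Phi^j$ of flows of rank $l$ whose sizes tend to zero. We get $S(p,\Theta)=\lim_jS(p,\Phi^j)$, so this space does not depend on $\Theta$. Call it $W^+(p)$. For $|\Phi|$ small, the flow $\Phi*\Theta$ is itself a possible choice of $\Theta$, and \eqref{eq:germ} gives $S(p,\Phi)\subset W^+(p)$.
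\end{proof}

We denote by $W^-(p)$ the corresponding subspace for the reversed system. Both subspaces contain the vectors $X_i(p)$, $1\leq i\leq r$.

The next lemma replaces the infinite dimensional family of small flows by a finite dimensional one, chosen from a countable list. Let $\eta,\eta_1,\dots,\eta_l$ be step controls with a common duration $t_0>0$, all their values, switching times and durations being rational. Put $\eta^s:=\eta+\sum_js_j\eta_j$. We call
$$
\Psi_s:=(\Phi_{t_0}^\eta)^{-1}\circ\Phi_{t_0}^{\eta^s},\qquad s\in\R^l,
$$
a \emph{model family}. There are countably many model families, and each is smooth.

\begin{lem}\label{lem:model}
For each $p\in M$ there are a model family $\Psi$ and $\eps>0$ with the following property. For every admissible flow $\Phi$ of duration $t$ and size less than $\eps$, there is $s\in\R^l$ such that $H_s:=\Psi_s\circ e^{tY_0}$ satisfies
\begin{equation}\label{eq:jet}
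H_s(p)=\Phi_t(p),\qquad DH_s(p)=D\Phi_t(p),
\end{equation}
and
\begin{equation}\label{eq:range}
{\rm range}\,\big(DH_s(p)^{-1}\,\partial_sH_s(p)\big)\subset W^+(p).
\end{equation}
\end{lem}

\begin{proof}
In order to match differentials as well as values, we lift all fields and flows to the frame bundle of $M$, and mark the lifts with a hat. Fix a frame $\hat p$ at $p$. Convergence in $\mathcal C^2$ implies local $\mathcal C^1$ convergence of the lifts, so the proof of Lemma~\ref{lem:germ} applies to the lifted system, with the same notion of size. Let $l$ be the dimension of the subspace it yields at $\hat p$. Let $\eps_0$ be so small that the inclusion in Lemma~\ref{lem:germ} holds for sizes less than $\eps_0$, both at $p$ and at $\hat p$.

By lower semicontinuity there is a rational step control $\eta$ of positive duration $t_0$, whose flow has size less than $\eps_0$ and whose lift has rank $l$ at $\hat p$. Choose rational step controls $\eta_1,\dots,\eta_l$ such that
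$$
R(\hat q,s):=\hat\Phi_{t_0}^{\eta^s}(\hat q)
$$
has injective $s$-derivative at $(\hat p,0)$. There are $\rho,c>0$ and a neighborhood $\mathcal N$ of $\hat p$ such that, for $\hat q\in\mathcal N$ and $|s|\leq\rho$, this derivative is injective and
\begin{equation}\label{eq:immersion}
d\big(R(\hat q,s),R(\hat q,0)\big)\geq c|s|.
\end{equation}
Reducing $\rho$, we may also assume that the flow of $\eta^s$, $|s|\leq\rho$, still has size less than $\eps_0$ when it is preceded by any sufficiently small flow.

Suppose first that $\Phi=\Phi^\xi$ for a step control $\xi$. For $\lambda\in[0,t]$, let
$$
\xi^\lambda:=\xi\,\mathbf 1_{[0,\lambda]},\qquad\hat q(\lambda):=\hat\Phi_t^{\xi^\lambda}(\hat p)=e^{(t-\lambda)\hat Y_0}\,\hat\Phi_\lambda^\xi(\hat p).
$$
If $\eps$ is small, the curve $\hat q$ stays as close to $\hat p$ as we wish, and the flow of $\xi^\lambda*\eta^s$ has size less than $\eps_0$. The differential of the lifted endpoint map at the control $\xi^\lambda*\eta^s$ thus has rank at most $l$. Its range contains the $l$-dimensional range of $\partial_sR(\hat q(\lambda),s)$. It also contains $\partial_\lambda[R(\hat q(\lambda),s)]$, because
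$$
\hat q\,'(\lambda)=De^{(t-\lambda)\hat Y_0}\,\big(\xi(\lambda)\cdot\hat X\big)\big(\hat\Phi^\xi_\lambda(\hat p)\big).
$$
So there is a unique $a(\lambda,s)\in\R^l$, smooth in $s$ and piecewise smooth in $\lambda$, such that
$$
\partial_\lambda\big[R(\hat q(\lambda),s)\big]+\partial_sR(\hat q(\lambda),s)\,a(\lambda,s)=0.
$$
Solve $s'(\lambda)=a(\lambda,s(\lambda))$ backward from $s(t)=0$. Along the solution, $R(\hat q(\lambda),s(\lambda))$ is equal to $R(\hat q(t),0)$. By \eqref{eq:immersion},
$$
c\,|s(\lambda)|\leq d\big(R(\hat q(t),0),R(\hat q(\lambda),0)\big)\leq c\rho/2
$$
if $\eps$ is small, so the solution exists down to $\lambda=0$. For $s=s(0)$ we obtain $R(\hat q(0),s)=R(\hat q(t),0)$, that is $\hat H_s(\hat p)=\hat\Phi_t(\hat p)$. This is \eqref{eq:jet}. As $|s|\leq\rho/2$, the case of a general admissible flow follows by passing to the limit.

Finally, $\Phi^\eta_{t_0}\circ H_s$ is the final value of the flow of the control $\zeta$ which vanishes for a time $t$ and then equals $\eta^s$. Hence the range in \eqref{eq:range} lies in $S(p,\Phi^\zeta)$. This space is contained in $W^+(p)$, since $|\Phi^\zeta|<\eps_0$.
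\end{proof}

For an admissible flow $\Phi$ of duration $T$ and $x\in M$, we write $\gamma_t=\Phi_t(x)$ and
$$
S^\pm(x,\Phi):=\sum_{0\leq t\leq T}D\Phi_t(x)^{-1}\,W^\pm(\gamma_t)\ \supset\ S(x,\Phi).
$$
Sard's theorem is false for endpoint maps, but the following substitute holds.

\begin{prop}\label{prop:sard}
Let $x\in M$ and $T>0$. For almost every $y\in M$, all admissible flows $\Phi$ of duration $T$ with $\Phi_T(x)=y$ satisfy
$$
S^+(x,\Phi)+S^-(x,\Phi)=T_xM.
$$
\end{prop}

\begin{proof}
Consider all the maps
\begin{equation}\label{eq:G}
G(s^1,\sigma^1,\dots,s^N,\sigma^N):=G_N\circ\dots\circ G_1(x),\qquad
G_i:=\Psi^{+,i}_{s^i}\circ e^{(a_i-a_{i-1})Y_0}\circ\big(\Psi^{-,i}_{\sigma^i}\big)^{-1},
\end{equation}
where $0=a_0<a_1<\dots<a_N=T$ have rational interior nodes, the $\Psi^{+,i}$ are model families, and the $\Psi^{-,i}$ are model families of the reversed system. These are countably many smooth maps on finite dimensional spaces. By Sard's theorem, almost every $y$ is a regular value of all of them. Fix such a point $y$, and a flow $\Phi$ with $\Phi_T(x)=y$.

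Each $t\in[0,T]$ lies in an open interval $I_t$ such that, whenever $t'\leq t\leq t''$ belong to $I_t\cap[0,T]$, Lemma~\ref{lem:model} applies at $\gamma_t$ to the piece of $\Phi$ on $[t,t'']$, and to the reversal of its piece on $[t',t]$. There is a subdivision $(a_i)$ as above with points
$$
t_i\in[a_{i-1},a_i]\subset I_{t_i}.
$$
Indeed, let $t$ be the supremum of the rational numbers $a\in[0,T]$ for which $[0,a]$ has such a subdivision. Using $I_t$ we can add one more interval. This is a contradiction unless $t=T$, in which case it completes the subdivision.

Lemma~\ref{lem:model} provides model families and parameters $s^i,\sigma^i$ such that
$$
H_i^+:=\Psi^{+,i}_{s^i}\circ e^{(a_i-t_i)Y_0}\qquad\text{and}\qquad H_i^-:=\Psi^{-,i}_{\sigma^i}\circ e^{-(t_i-a_{i-1})Y_0}
$$
have the same values and differentials at $\gamma_{t_i}$ as $\Phi_{a_i}\circ\Phi_{t_i}^{-1}$ and $\Phi_{a_{i-1}}\circ\Phi_{t_i}^{-1}$ respectively. Now $H_i^+\circ(H_i^-)^{-1}$ is the factor $G_i$ in \eqref{eq:G}; note that $t_i$ has disappeared from its expression. So the corresponding map $G$ takes the value $y$ at these parameters.

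Let us compute its differential there. By \eqref{eq:range}, the derivative of $H_i^+(\gamma_{t_i})$ in $s^i$ has its range in $DH_i^+(\gamma_{t_i})W^+(\gamma_{t_i})$. The derivative of $(H_i^-)^{-1}(\gamma_{a_{i-1}})$ in $\sigma^i$ is $-DH_i^-(\gamma_{t_i})^{-1}\partial_{\sigma^i}H_i^-(\gamma_{t_i})$, so its range lies in $W^-(\gamma_{t_i})$. All subsequent factors have the same differentials as the true flow. Therefore
$$
{\rm range}\,DG\subset D\Phi_T(x)\big(S^+(x,\Phi)+S^-(x,\Phi)\big).
$$
The left-hand side is $T_yM$, since $y$ is a regular value.
\end{proof}

Each of the two spaces $S^\pm$ can be realized separately.

\begin{lem}\label{lem:insert}
Let $\Phi$ be an admissible flow of duration $T$, and let $x\in M$ and $\eps>0$. For each sign, there is an admissible flow of duration at most $T+\eps$ whose rank at some point is at least $\dim S^\pm(x,\Phi)$.
\end{lem}

\begin{proof}
Choose times $t_1<\dots<t_N$ and a basis of $S^+(x,\Phi)$ made of vectors from the spaces $D\Phi_{t_i}(x)^{-1}W^+(\gamma_{t_i})$. Insert into $\Phi$, at time $t_N$, a small flow $\Theta$ with $S(\gamma_{t_N},\Theta)=W^+(\gamma_{t_N})$. By \eqref{eq:concat}, the space $S$ of the new flow at $x$ contains the basis vectors attached to $t_N$. The flow before time $t_N$ is unchanged, so we can repeat the operation at time $t_{N-1}$.

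If the second inserted flow is small enough, depending on the first, the resulting space contains the basis vectors attached to $t_{N-1}$, and vectors as close as we wish to those attached to $t_N$. Continuing down to $t_1$, we obtain a space which contains a family arbitrarily close to the basis. This proves the claim for $S^+$.

For $S^-$, apply this to the reversed flow starting from $\gamma_T$, and reverse the result. Reversal preserves the rank of a trajectory. The starting point may move slightly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
Let $\tau$ be as in \eqref{eq:tau}, assumed finite, and let $T>\tau$. For each $p$, the endpoints $\Phi_T(p)$ of admissible flows form a non negligible set.

Suppose that an admissible flow $\Phi$ of duration $t$ has rank $n-c$ at a point $x$, and let $p=\Phi_t(x)$. By Proposition~\ref{prop:sard} there is an admissible flow $\Theta$ of duration $T$ such that $S^+(p,\Theta)+S^-(p,\Theta)=T_pM$. The two spaces $S^\pm(x,\Phi*\Theta)$ both contain $S(x,\Phi)$, and together they span $T_xM$. So one of them has codimension at most $\lfloor c/2\rfloor$. By Lemma~\ref{lem:insert}, some admissible flow of duration at most $t+T+\eps$ has rank at least $n-\lfloor c/2\rfloor$ at some point.

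Start from the flow of duration zero and do this $1+\lfloor\log_2n\rfloor$ times. We reach rank $n$. By lower semicontinuity, some step control has rank $n$ as well. Thus some point $x_0$ is stably steered to some point $y_0$ in a time $T_0\leq(1+\log_2n)(T+\eps)$.

If $T'>\Tc$, we may go from any $x$ to $x_0$, and from $y_0$ to any $y$, in time $T'$ each. Lemma~\ref{lem:minor} then gives $\Tm\leq2T'+T_0$.

If $T'>\Tm$, take open sets $U\ni x_0$ and $V\ni y_0$ such that each point of $U$ can be steered to each point of $V$ in time $T_0$. By Lemma~\ref{lem:support}, any $x$ can be steered into $U$, and any $y$ can be reached from $V$, in time $T'$. So $\Tc\leq2T'+T_0$. Altogether,
$$
\Tm\leq2\Tc+(1+\log_2n)\,\tau,\qquad\Tc\leq2\Tm+(1+\log_2n)\,\tau,
$$
and \eqref{eq:tau} concludes the proof.
\end{proof}

\section{Fast control and slow mixing}\label{sect:ex}

This section contains the three constructions of Theorem~\ref{thm:ex}, which share a common frame.

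Let $\Gamma$ be a permutation of the coordinates of $\T^{n-2}$. Let $M$ be the quotient of $\T\times\R\times\T^{n-2}$ by the isometry $(x,\theta,y)\mapsto(x,\theta+1,\Gamma y)$. Fix a smooth function $v:\T\to[0,1]$ which equals one on $[-\frac14,\frac14]$ and vanishes only at $\frac12$, with $v''(\frac12)>0$. For $0\leq\theta\leq1$ we set
\begin{equation}\label{eq:frame}
X_1=\partial_x,\qquad X_0=v(x)\big(\partial_\theta+w(x)A_\theta+B_\theta\big),\qquad w(x):=\sin(2\pi x),
\end{equation}
where $A_\theta$ and $B_\theta$ are divergence free fields on $\T^{n-2}$ which vanish for $\theta$ near $0$ and $1$. This defines a divergence free drift on $M$. We shall compute on the cover.

The variable $\theta$ is a clock, which advances at speed at most one. We call the passage from $\theta=j$ to $\theta=j+1$ \emph{round $j$}. During round $0$ we have
\begin{equation}\label{eq:fiber}
\frac{dy}{d\theta}=w\,A_\theta(y)+B_\theta(y).
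\end{equation}

\begin{lem}\label{lem:three}
Suppose that any two points of $\T^{n-2}$ can be joined by a solution of \eqref{eq:fiber} on $[0,1]$, with a smooth function $w:[0,1]\to(-1,1)$ which vanishes near both ends. Then $\Tc\leq3$, with smooth controls.
\end{lem}

\begin{proof}
Any smooth path $x(t)$ is produced by a smooth control. From the starting point, bring $x$ to $0$ very quickly and keep it there until $\theta$ is an integer. This takes a time at most $1+\eps$. Do the same backward in time from the target. Join the two resulting points by one round with $x=\arcsin(w)/2\pi$, which takes time one. Any remaining time is absorbed by an excursion of $x$ to $\frac12$, made while $\theta$ is so close to an integer that $A_\theta$ and $B_\theta$ vanish.
\end{proof}

A \emph{reset} of a coordinate $a$ of $y$ is a $\theta$-interval on which $A_\theta=\beta(\theta)\partial_a$ and $B_\theta=0$, where $\beta\geq0$ is a smooth function with integral one, compactly supported in that interval. In a reset, a control with $|w|\leq\frac12$ can give $a$ any value. Below, $A_\theta$ and $B_\theta$ vanish wherever they are not specified.

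\begin{proof}[Proof of Theorem~\ref{thm:ex} (i)]
Let $d=2^L$ and $y=(a,b,z)\in\T\times\T\times\T^d$. We label the coordinates of $z$ by the words $\iota\in\{0,1\}^{\Z/L\Z}$. The permutation $\Gamma$ fixes $a$ and $b$ and shifts the labels cyclically, so that the letter $\iota_j$ plays in round $j$ the role that $\iota_0$ plays in round $0$.

\smallskip
\noindent{\bf The drift.} We put resets of $a$ and of $b$ in $(0,\frac14)$, and again in $(\frac34,1)$. In $(\frac12,\frac34)$ we place, from left to right, disjoint intervals
$$
I_{1,1},\ I_{1,2},\ I_{1,3},\ I_{2,1},\ I_{2,2},\ I_{2,3},\ \dots
$$
with $|I_{\nu,i}|$ proportional to $\nu^{-2}$. Let $\beta_{\nu,i}\geq0$ be a rescaled bump with integral one, supported in the middle half of $I_{\nu,i}$. Set
$$
N_\nu:=\lceil\exp(\nu^{1/4})\rceil,\qquad\rho_\nu:=c\exp(-\nu^{1/2}),\qquad\text{with }c\text{ such that }\sum_\nu4\rho_\nu=\tfrac14.
$$
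Let $h:\T\to[0,1]$ be smooth, equal to $0$ on $[-\frac18,\frac18]$ and to $1$ on $[\frac38,\frac58]$. Let $\chi_\nu:\T\to[0,1]$ be smooth, equal to $1$ on $[-\rho_{\nu+1},\rho_{\nu+1}]$ and to $0$ outside $(-\rho_\nu,\rho_\nu)$, with $\|\chi_\nu\|_{\mathcal C^k}\leq C_k\exp(2k\nu^{1/2})$. Finally, let $(\zeta_\nu)_{\nu\geq1}$ enumerate the vectors $2^{-p}\mathbf e_\iota$ with $p\geq1$ and $\iota_0=1$, in order of increasing $p$, so that $|\zeta_\nu|\leq2^{-\nu/d}$. Step $\nu$ consists of three operations:
\begin{align*}
&\text{move:}&A_\theta&=N_\nu^{-1/2}\,\beta_{\nu,1}(\theta)\,\partial_a&&\text{on }I_{\nu,1},\\
&\text{test:}&B_\theta&=4\rho_\nu\sin^2(2\pi N_\nu a)\,\beta_{\nu,2}(\theta)\,\partial_b&&\text{on }I_{\nu,2},\\
&\text{write:}&B_\theta&=h(N_\nu a)\,\chi_\nu(b)\,\beta_{\nu,3}(\theta)\,\zeta_\nu\cdot\partial_z&&\text{on }I_{\nu,3}.
\end{align*}
In $(\frac14,\frac12)$ we use the same formulas with $\theta$ replaced by $1-\theta$, and with the vectors $\zeta'_\nu$ obtained from the words with $\iota_0=0$. We speak of the \emph{first half} and the \emph{second half} of the round.

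All these fields are divergence free. Their $\mathcal C^k$ norms are bounded by $C_k\nu^{2k+2}$ times, respectively,
$$
N_\nu^{-1/2},\qquad\rho_\nu N_\nu^k,\qquad2^{-\nu/d}N_\nu^k\exp(2k\nu^{1/2}).
$$
These bounds are summable in $\nu$ for every $k$, so $X_0$ is smooth.

\smallskip
\noindent{\bf Control.} Let $\sigma_\nu,\sigma_\nu'\in\{0,1\}$ be arbitrary digits. Start from $a=b=0$ at $\theta=\frac12$ and go forward. On $I_{\nu,1}$, move $a$ by at most $1/N_\nu$ so that $N_\nu a=\sigma_\nu/2$ modulo $1$. This is achieved by a rescaled plateau function $w$ of height at most $N_\nu^{-1/2}$, supported in $I_{\nu,1}$. These heights decay faster than any power of $\nu$, so the resulting $w$ is smooth.

All tests then leave $b=0$, and step $\nu$ adds $\sigma_\nu\zeta_\nu$ to $z$. Proceed in the same way backward through the first half. The total increment of $z$ is $\sum_\nu(\sigma_\nu\zeta_\nu+\sigma_\nu'\zeta_\nu')$, which is an arbitrary element of $[0,1]^d$. The resets connect this trajectory to any initial and final values of $(a,b)$. By Lemma~\ref{lem:three}, $\Tc\leq3$.

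\smallskip
\noindent{\bf Singularity.} Start the diffusion at a point with $\theta=0$. Let $b^{(j)}$ be the value of $b$ when $\theta$ reaches $j+\frac12$. The increments of $b$ do not depend on its initial value. By Fubini's theorem we can therefore choose that value so that, almost surely, none of the $b^{(j)}$ is zero.

Suppose that $b^{(j)}\in(0,\frac12]$. During the second half of round $j$, the variable $b$ is non decreasing and stays in $[b^{(j)},\frac34]$. Step $\nu$ writes its vector with the coefficient $c_\nu=h(N_\nu a)\chi_\nu(b)$. We make three observations.
\begin{itemize}
\item We have $c_\nu=0$ as soon as $\rho_\nu\leq b^{(j)}$. So only finitely many steps contribute.
\item If $0<h(N_\nu a)<1$, then $\sin^2(2\pi N_\nu a)\geq\frac12$. The preceding test has raised $b$ above $2\rho_\nu$, and $c_\nu=0$.
\item If $0<\chi_\nu(b)<1$, then $b>\rho_{\nu+1}$, and all later coefficients in this half vanish.
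\end{itemize}
Hence at most one coefficient differs from $0$ and $1$. Allow also for one step being unfinished at the final time. Then, among the coordinates of $z$ with $\iota_j=1$, all but at most two receive a dyadic rational increment in round $j$.

If $b^{(j)}\in[-\frac12,0)$, the same argument, run backward in time from $\theta=j+\frac12$, gives this conclusion for the coordinates with $\iota_j=0$. If $\theta$ has not reached $j+\frac12$, the coordinates with $\iota_j=1$ have not moved in round $j$. In all cases there is a random letter $\epsilon_j\in\{0,1\}$ such that all but at most two of the coordinates with $\iota_j=\epsilon_j$ receive a dyadic increment in round $j$.

Let $J:=L-\lceil\log_2L\rceil-1$ and $t\leq J$. Only the rounds $0,\dots,J-1$ take place before time $t$. The number of words such that $\iota_j=\epsilon_j$ for all $j<J$ is
$$
2^{L-J}\geq2L>2J.
$$
So, almost surely, at least one coordinate of $z_t-z_0$ is a dyadic rational. The law at time $t$ is therefore concentrated on a set of measure zero.
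\end{proof}

With finite regularity a simpler mechanism, taken from \cite{Kau79,Bat92}, limits the gain to one dimension per round.

\begin{proof}[Proof of Theorem~\ref{thm:ex} (ii)]
Let $\Gamma$ be the identity and $y=(a,z)\in\T^{2kd}\times\T^d$. We put resets of all the coordinates of $a$ in $(0,\frac14)$ and in $(\frac34,1)$. In between we take $B_\theta=\beta(\theta)\,g(a)\cdot\partial_z$, where $\beta$ is a bump with integral one and $g$ is defined as follows.

Starting from $[\frac14,\frac34]^{2kd}$, replace repeatedly each cube by its $2^{2kd}$ corner subcubes, whose sides are three times shorter. The limit is a Cantor set $K$ of measure zero. Label the children $Q$ of each cube bijectively by vectors $\kappa(Q)\in\{0,\dots,4^k-1\}^d$. For a cube $Q$ of side $\ell$, let $\chi_Q$ be a rescaled cut-off function equal to one on the $\ell/9$-neighborhood of $Q$ and supported in its $\ell/3$-neighborhood, for the sup norm. Within one generation the supports are disjoint, and $\chi_Q=1$ on the supports of the cut-offs of the children of $Q$. Define
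$$
g:=\sum_{\nu\geq1}4^{-k\nu}\sum_{Q\text{ of generation }\nu}\kappa(Q)\,\chi_Q.
$$
The $\nu$th term has $\mathcal C^k$ norm $O((3/4)^{k\nu})$, so $g\in\mathcal C^k$. Expansion in base $4^k$ shows that $g(K)=[0,1]^d$, and Lemma~\ref{lem:three} gives $\Tc\leq3$.

If $a\notin K$, only finitely many $\chi_Q(a)$ are non zero, and all but the last of them equal one. So $g(a)\in\Q^d+\R\kappa$ for some $\kappa\in\Z^d$. Start the diffusion at $\theta=0$. By Fubini's theorem, as before, we can choose the initial value of $a$ so that, almost surely, $a\notin K$ whenever $\beta(\theta)\neq0$.

Up to time $d-2$ there are at most $d-2$ rounds, of which at most one is unfinished. Hence $z_t-z_0$ is the sum of a rational vector and of a real linear combination of at most $d-1$ rational vectors. It lies in a fixed countable union of hyperplanes.
\end{proof}

In dimension three we use a cruder effect: the reachable set closes up along a surface on which the density vanishes.

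\begin{proof}[Proof of Theorem~\ref{thm:ex} (iii)]
Take $y=z\in\T$, $B_\theta=0$ and $A_\theta=\beta(\theta)\partial_z$, where $\beta\geq0$ is smooth, compactly supported in $(0,\frac14)$, and has integral $\frac12$. We call the intervals $[j,j+\frac14]$ windows.

To join two points, let $\theta$ advance by the appropriate amount in $(\frac54,\frac94]$. It then crosses a whole window, strictly between the initial and final times. Holding $x$ at a constant value in $[-\frac14,\frac14]$ on the support of $\beta$ in that window produces any increment of $z$ in $[-\frac12,\frac12]$. Arguing for the rest as in Lemma~\ref{lem:three}, we get $\Tc\leq\frac94$.

Now start the diffusion at a point $q$ with $\theta=\frac14$ and $z=0$. Let $t<\frac{11}4$, and choose $\delta\in(0,\frac12)$ such that $\frac14+t\leq3-\delta$. For small $\eps$, the set
$$
E_\eps:=\{\theta\in(1-\delta,1)\bmod1,\ \ |z-\tfrac12|<\eps\}
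$$
has measure $2\delta\eps$. To be in $E_\eps$ at time $t$, the process must have crossed exactly one window, with an increment $\Delta$ of $z$ such that $|\Delta|>\frac12-\eps$.

Let $\ell$ be the length of an interval in that window on which $\beta\geq1$, and let $t_1$ be the time at which $\theta$ enters it. Since the clock has speed at most one,
$$
\tfrac12\mp\Delta\geq\int_{t_1}^{t_1+\ell}f_\pm(x_s)\,ds,\qquad f_\pm:=v\,(1\mp w).
$$
Each function $f_\pm\geq0$ has two zeros, both non degenerate. So the lowest eigenvalue of $-\partial_{xx}+\lambda f_\pm$ on $\T$ is at least $c\sqrt\lambda$ for large $\lambda$. The Feynman--Kac formula and the $L^2$ to $L^\infty$ bound for the heat semi-group give
$$
\sup_x\,\mathbb E_x\exp\Big(-\lambda\int_0^\ell f_\pm(x_s)\,ds\Big)\leq C\exp(-c'\sqrt\lambda).
$$
Taking $\lambda=1/\eps$ and using the strong Markov property at $t_1$, we obtain $P_t(q,E_\eps)\leq C'\exp(-c'/\sqrt\eps)$. This contradicts \eqref{eq:doeblin} at time $t$, so $\Tm\geq\frac{11}4$.
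\end{proof}

\section{Additional remarks}\label{sect:rem}

\subsection{On the class of controls}

The controls in \cite{DSS25} are smooth. Theorem~\ref{thm:main} remains true if $\Tc$ is defined with smooth controls. This can only increase $\Tc$, so the upper bounds on $\Tm$ persist. The controls built for the upper bounds on $\Tc$ belong to continuous families which, up to a fixed homeomorphism, cover the target as in \eqref{eq:cover}. These families can be rewritten for the drift $X_0$ and then mollified.

Theorem~\ref{thm:ex} was proved with smooth controls. It also refutes the variants of the conjecture in which targets are reached only approximately, or in time at most $T$, since these variants decrease $\Tc$.

For smooth fields, the logarithm is due to controls that oscillate infinitely often. Suppose that step controls join any two points in time $T$. They form countably many finite dimensional smooth families, so Sard's theorem gives an $n$-disc of duration $T$ at every point. Then $\Tm\leq2T$ by Lemma~\ref{lem:minor}.

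\subsection{On what remains open}

The constant $\alpha$ in \eqref{eq:doeblin} is obtained here by compactness, whereas \cite{DSS25} gives explicit constants for \eqref{eq:shear}. That paper also allows merely bounded profiles $V$. Such drifts do not generate flows on a general manifold, and our theorems do not cover them. Finally, Theorem~\ref{thm:ex} shows that the upper bound in \eqref{eq:main} has the right order. We have not determined whether the same is true of the lower bound.

\end{document}
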